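\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title{Shelling the Richardson stratification of a reductive monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

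\begin{document}

\begin{abstract}
Williams proved that the poset $\Q^J$ of cells of a totally nonnegative flag variety is thin and shellable. We extend this theorem from flag varieties to all normal reductive monoids with zero, and hence to all normal projective equivariant compactifications of reductive groups. Such a monoid $M$ has a poset $\Q(M)$ of projected Richardson strata. The posets $\Q^J$ and the face lattices of rational polytopes all occur as intervals of these posets. We prove that $\Q(M)$ is graded, thin and dual CL-shellable, so it is the face poset of a regular CW ball. We also prove that the Bruhat--Chevalley order on the whole Renner monoid of $M$ is shellable. Both results follow from a general theorem, which produces line shellings from a Frobenius splitting.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's totally nonnegative part of a flag variety $G/P_J$ has one cell in each open projected Richardson variety, and the closure order on cells is the inclusion order on these varieties \cite{Lu,Ri,KLS}. Let $\Q^J$ be this poset with a least element adjoined. Williams \cite{W} proved that $\Q^J$ is thin and EL-shellable, and conjectured that the cells form a regular CW complex. Galashin, Karp and Lam \cite{GKL} proved the conjecture, using her theorem.

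These results have since been carried to other spaces. Bao and He proved shellability for arbitrary Coxeter groups \cite{BH1} and regularity for Kac--Moody flag varieties \cite{BH2}. He and Xie treated twisted and double flag varieties \cite{HX1} and, very recently, the wonderful compactification \cite{HX2}; see also \cite{EK}. The main tool in \cite{GKL,BH1,BH2,HX2} is an atlas, which models the space locally on the flag variety of a larger group. The wonderful compactification is only one of the compactifications of a reductive group. There is one for every lattice polytope invariant under the Weyl group, and its singularities can be as complicated as those of an arbitrary toric variety.

In this paper we prove thinness and shellability for all of them, without an atlas. It is convenient to pass to the affine cone. So let $M$ be a normal irreducible affine algebraic monoid with zero, over an algebraically closed field $k$, whose unit group $G$ is reductive. Let $B$ and $B^-$ be opposite Borel subgroups. Start with $M$ and the prime divisors of $M$ that are stable under $B\times B$ or under $B^-\times B^-$, and repeatedly take irreducible components of intersections. Let $\Q(M)$ be the resulting set of subvarieties, ordered by inclusion. Our main results are as follows.

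\begin{theorem}\label{Theorem1}
$\Q(M)$ is finite, graded by dimension, and thin.
\end{theorem}

\begin{theorem}\label{Theorem2}
$\Q(M)$ is dual CL-shellable. So is the poset of $B\times B$-orbit closures in $M$, that is, the Bruhat--Chevalley order on the Renner monoid of $M$.
\end{theorem}

Every $\Q^J$ is an interval in some $\Q(M)$. When $G$ is a torus, $\Q(M)$ is the face lattice of an arbitrary rational polytope. Thus Theorems \ref{Theorem1} and \ref{Theorem2} contain both the thinness and shellability of $\Q^J$ and the rational case of the theorem of Bruggesser and Mani \cite{BM}. They also apply to the poset that contains the cells of all the flag varieties of $G$ at once, ordered by closure and projection. The order on the Renner monoid was known to be shellable within one $G\times G$-orbit \cite{Pu}, for the monoid of matrices \cite{Can}, and for the wonderful compactification \cite{CD}.

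The shellings come from a general statement, whose terms are explained in Definition \ref{def:split}.

\begin{theorem}\label{Theorem3}
Let $\cS$ be a separating split stratification of a Frobenius split variety $X$. Then every split stratification of $X$ contained in $\cS$, including $\cS$ itself, is graded and dual CL-shellable. Its open intervals of length two have at most two elements.
\end{theorem}

We order the facets of a stratum by the ratio of their multiplicities in two Cartier divisors. For a toric variety this is a line shelling \cite{BM}. For a Schubert variety it is a reflection order of Dyer \cite{Dy}, the tool used in \cite{W}. The role of convexity is played by Lemma \ref{lem:farkas}, an elementary form of inversion of adjunction (compare \cite{Ka,Sch}). Our description of the strata by Frobenius splitting follows the treatment of $G/P_J$ by Knutson, Lam and Speyer \cite{KLS}.

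We note the limits of these results. We obtain CL-labelings, as one does for polytopes, rather than EL-labelings. We do not treat Kac--Moody groups. We also do not prove that $\Q(M)$ is realized by the totally nonnegative part of $M$ in general; see Conjecture \ref{conj}.

Sections \ref{sec:poset} and \ref{sec:frob} contain background on poset topology and Frobenius splitting. Section \ref{sec:strata} constructs the strata of $M$, and Section \ref{sec:units} shows that units tell their facets apart. The main theorems are proved in Sections \ref{sec:thin} and \ref{sec:shell}. An appendix explains how $\Q^J$ sits inside $\Q(M)$.

\section{Background on poset topology}\label{sec:poset}

A finite poset is \emph{graded} if it has a least element $\hat0$ and a greatest element $\hat1$, and all its maximal chains have the same length. It is \emph{thin} if every open interval of length two has exactly two elements. It is \emph{shellable} if its order complex is shellable.

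\begin{definition}[\cite{BW}]\label{def:rco}
An ordering $F_1,\dots,F_m$ of the coatoms of a graded poset is a \emph{recursive coatom ordering} if the poset has length one, or if the following hold for every $j$.
\begin{enumerate}
\item The interval $[\hat0,F_j]$ has a recursive coatom ordering that begins with those of its coatoms that lie below some $F_i$ with $i<j$.
\item If $y<F_i$ and $y<F_j$ with $i<j$, then $y\le E<F_{i'}$ for some $i'<j$ and some coatom $E$ of $[\hat0,F_j]$.
\end{enumerate}
\end{definition}

A graded poset has a recursive coatom ordering if and only if it is dual CL-shellable. In that case it is shellable, and so are all its intervals \cite{BW}.

\begin{proposition}[\cite{DK,Bj}]\label{prop:cw}
Let $Q$ be a graded shellable poset whose open intervals of length two have at most two elements. Then each nonempty open interval of $Q$ is a sphere if its closed interval is thin, and a ball otherwise. If $Q$ is thin and has positive length, it is the face poset, with $\hat0$ adjoined, of a regular CW complex homeomorphic to a ball.
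\end{proposition}

\section{Background on Frobenius splitting}\label{sec:frob}

Until the end of Section \ref{sec:thin}, $k$ has characteristic $p>0$. Varieties and subvarieties are irreducible, and subvarieties are closed.

A \emph{splitting} of a variety $Y$ is an additive map $\varphi:\cO_Y\to\cO_Y$ with $\varphi(a^pg)=a\varphi(g)$ and $\varphi(1)=1$. It extends to rational functions. A closed subscheme is \emph{compatible} if $\varphi$ preserves its ideal sheaf, and it then inherits a splitting. We use the following standard facts \cite[Chapter 1]{BK}; for (F4) see \cite{KM} and \cite[Section 5]{KLS}.
\begin{enumerate}
\item[(F1)] Compatible subschemes are reduced. Their unions, scheme-theoretic intersections and irreducible components are compatible.
\item[(F2)] If $\pi:Y\to Y'$ is proper and $\pi_*\cO_Y=\cO_{Y'}$, then $\varphi$ induces a splitting of $Y'$. Images of compatible subvarieties are compatible.
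\item[(F3)] If $Y$ is normal, then $\varphi$ is given by a section of $\omega^{1-p}$ on the smooth locus. Suppose that this section is $\Omega^{1-p}$ for a rational top form $\Omega$. Then $\Omega$ has no zeros, its poles are simple, and they are exactly the compatible prime divisors. The splitting induced on such a divisor $F$ is $(\Res_F\Omega)^{1-p}$.
\item[(F4)] In the situation of (F3), no proper compatible subvariety passes through a smooth point at which $\Omega$ is regular.
\end{enumerate}

We write $\varphi^e$ for the $e$-th iterate of $\varphi$, and $q=p^e$.

\begin{lemma}\label{lem:val}
Let $E$ be a compatible prime divisor on a normal variety, and let $g$ be a rational function. If $\ord_Eg>0$, then $\varphi^e(g)$ vanishes along $E$. If $\ord_Eg>-q$, then $\varphi^e(g)$ is regular along $E$.
\end{lemma}

\begin{proof}
The first claim is the definition of compatibility. For the second, apply the first to $t^qg$, where $t$ is a uniformizer along $E$, and use $\varphi^e(t^qg)=t\varphi^e(g)$.
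\end{proof}

\begin{lemma}\label{lem:surj}
Let $Y$ be a normal split variety, projective over an affine variety, and let $V\subset Y$ be a compatible closed subset. Suppose that some ample effective Cartier divisor $A$ has compatible support and contains no component of $V$. Then $k[Y]\to k[V]$ is surjective.
\end{lemma}

\begin{proof}
Replace $A$ by a multiple so that $H^1(Y,\cI_V(A))=0$, and take $q$ larger than every coefficient of $A$. By Lemma \ref{lem:val}, $\varphi^e$ sends local sections of $\cI_V(A)$ to regular functions. These vanish on $V\setminus A$, hence on $V$. So the identity map of $\cI_V$ factors through $\cI_V(A)$, as $g\mapsto g^q$ followed by $\varphi^e$. Therefore $H^1(Y,\cI_V)=0$.
\end{proof}

The next lemma is the key to shellability.

\begin{lemma}\label{lem:farkas}
Let $Y$ be a normal split variety and $F$ a normal compatible prime divisor. Let $D$ be a Cartier divisor whose support is compatible and does not contain $F$. Let $y$ be a point of $F$, not necessarily closed. If $D|_F$ is effective near $y$, then $D$ is effective near $y$.
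\end{lemma}

\begin{proof}
Let $f$ be a local equation of $D$ at $y$. Since $F$ is normal, $f|_F$ is regular at $y$, so it equals $g|_F$ for some $g\in\cO_{Y,y}$. Take $q$ larger than every coefficient of $D$, and put $\psi=\varphi^e(g/f)$.

By Lemma \ref{lem:val}, $\psi$ is regular along every prime divisor through $y$. Hence $\psi\in\cO_{Y,y}$. Since $F$ is compatible and $g/f$ restricts to $1$ on $F$, we have $\psi|_F=1$. So $\psi$ is a unit at $y$. If a prime divisor through $y$ had negative coefficient in $D$, then $g/f$ would vanish along it, and so would $\psi$. This is a contradiction.
\end{proof}

\begin{definition}\label{def:split}
A \emph{split stratification} of a split variety $X$ is a finite set $\cS$ of normal compatible subvarieties, called \emph{strata}, which contains $X$, has a least element $\hat0$, and satisfies:
\begin{enumerate}
\item[(S1)] The intersection of two strata is a union of strata.
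\item[(S2)] For each stratum $Y\ne\hat0$, the union $\partial Y$ of the strata properly contained in $Y$ is the support of an effective Cartier divisor $H_Y$.
\end{enumerate}
The components of $\partial Y$ are the \emph{facets} of $Y$. Let $\Div(Y)$ be the $\mathbb Q$-vector space spanned by the Cartier divisors on $Y$ supported in $\partial Y$. Write $D_F$ for the coefficient of a facet $F$ in $D$. We call $\cS$ \emph{separating} if moreover:
\begin{enumerate}
\item[(S3)] For distinct facets $F,F'$ of a stratum $Y$, the linear forms $D\mapsto D_F$ and $D\mapsto D_{F'}$ on $\Div(Y)$ are not proportional.
\end{enumerate}
\end{definition}

By (S2), a split stratification is graded by dimension. If $D\in\Div(Y)$ and $D_F=0$, then $D|_F\in\Div(F)$ by (S1).

\section{The stratification of $M$}\label{sec:strata}

Let $T=B\cap B^-$, with Weyl group $W$. Put $\bG=G\times G$, $\bB=B\times B$, $\bB^-=B^-\times B^-$ and $\bT=T\times T$. The group $\bG$ acts on $M$ by left and right multiplication. Some central one-parameter subgroup of $G$ has limit $0$, so every $\bT$-stable subvariety of $M$ contains $0$.

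There is a projective equivariant birational morphism $\pi:Z\to M$ with $Z$ a smooth toroidal embedding of $G$ \cite[Section 6.2]{BK}. Note that $k[Z]=k[M]$. We use four facts about $Z$.
\begin{enumerate}
\item[(Z1)] The boundary $Z\setminus G$ is a simple normal crossing divisor whose strata are the $\bG$-orbits. An orbit of codimension $c$ has the form $\bG\times_{P\times P^-}(L/C)$. Here $P,P^-$ are opposite parabolic subgroups with common Levi subgroup $L\supset T$, and $C$ is a central torus of $L$ of dimension $c$. The torus $C\times1$ acts on the normal space at the base point with $c$ linearly independent weights \cite[Sections 6.1--6.2]{BK}.
\item[(Z2)] By (Z1) and the Bruhat decomposition, $\bB$ has finitely many orbits. Each orbit $O$ contains a $W\times W$-translate $x$ of the base point of $\bG O$, and $O\cong\bU_x\times\bT x$ as a $\bT$-variety, where $\bU_x$ is a product of root subgroups of $\bG$. The stabilizer $\bT_x$ is a $W\times W$-conjugate of $\{(t,t'):t/t'\in C\}$. So it is a torus of dimension $\dim T+c$, on which no root of $\bG$ is trivial.
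\item[(Z3)] The $\bB$-orbit closures in $Z$ are normal and Cohen--Macaulay \cite{HT}.
\item[(Z4)] $Z$ has a splitting $\Omega^{1-p}$, where the poles of $\Omega$ are the prime divisors stable under $\bB$ or $\bB^-$ \cite[Theorem 6.2.7]{BK}. Any splitting compatible with the $\bB$-stable prime divisors is compatible with all $\bB$-orbit closures \cite[Sections 6--7]{HT}.
\end{enumerate}
The same statements hold for $\bB^-$. We give $M$ the induced splitting.

Let $S$ be the closure of a $\bB$-orbit $O$. Since $O$ is affine, $S\setminus O$ has pure codimension one. Its components are orbit closures, which we call the \emph{orbit divisors} of $S$. By normality, $S$ is smooth along their open orbits.

\begin{lemma}\label{lem:codim}
If $O_1\subset S$ is an orbit of codimension $a$, then $\bG O_1$ has codimension at most $a$ in $\overline{\bG O}$. If both codimensions equal $1$, then $S$ meets $\bG O_1$ transversally in $\overline{\bG O}$.
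\end{lemma}

\begin{proof}
We can reach $O_1$ by passing to an orbit divisor $a$ times, so assume $a=1$. Take $x\in O_1$ as in (Z2). The boundary divisors of $\overline{\bG O}$ through $x$ have local equations that are $\bT_x$-eigenfunctions with linearly independent weights. On $S$, each of them is a unit times a positive power of a local equation of $O_1$, so these weights are proportional. Hence there is at most one such divisor. Its intersection with $S$ is reduced by (F1), which gives transversality.
\end{proof}

Let $O$ be a $\bB$-orbit and $O'$ a $\bB^-$-orbit that meet, with closures $S$ and $S'$. We call $R=S\cap S'$ a \emph{Richardson variety} of $Z$, and we put $R^\circ=O\cap O'$ and $\partial R=R\setminus R^\circ$. The sets $R^\circ$ are affine and partition $Z$.

Fix an ample $\bG$-linearized line bundle on $Z$. By the Lie--Kolchin theorem, applied to the ideal of the boundary, a suitable power of it has a $\bB$-semi-invariant section $s$ on $S$ with zero set $S\setminus O$. We may assume that the same power has a $\bB^-$-semi-invariant section $s'$ on $S'$ with zero set $S'\setminus O'$.

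\begin{proposition}\label{prop:rich}
Let $R$ be a Richardson variety of $Z$.
\begin{enumerate}
\item $R$ is normal, irreducible and compatible, and $k[M]\to k[R]$ is surjective.
\item Each component of $\partial R$ is a Richardson variety of codimension one in $R$, of one of the following types:
\begin{enumerate}
\item $S_1\cap S'$, where $S_1$ is an orbit divisor of $S$ that meets $\bG O$;
\item $S\cap S_1'$, where $S_1'$ is an orbit divisor of $S'$ that meets $\bG O$;
\item $S_1\cap S_1'$, where $S_1,S_1'$ are orbit divisors of $S,S'$ lying in the same boundary divisor of $\overline{\bG O}$.
\end{enumerate}
\item The splitting of $R$ is $\Omega_R^{1-p}$ for a rational top form $\Omega_R$, and no proper compatible subvariety of $R$ meets $R^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\operatorname{Lie}\bB+\operatorname{Lie}\bB^-=\operatorname{Lie}\bG$, a $\bB$-orbit and a $\bB^-$-orbit meet transversally inside their $\bG$-orbit. Put $d=\dim S+\dim S'-\dim\bG O$. Suppose that orbits $O_1\subset S$ and $O_1'\subset S'$ of codimensions $a$ and $b$ meet, in a $\bG$-orbit of codimension $c$ in $\overline{\bG O}$. Then $O_1\cap O_1'$ is smooth of dimension $d-(a+b-c)$, and $c\le\min(a,b)$ by Lemma \ref{lem:codim}.

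Thus $S$ and $S'$ meet properly in the smooth variety $\overline{\bG O}$. So $R$ is Cohen--Macaulay of pure dimension $d$, and $R^\circ$ is dense in it. The pieces of codimension one have $(a,b,c)=(1,0,0)$, $(0,1,0)$ or $(1,1,1)$. Along these pieces $S$ and $S'$ are smooth and transversal, by Lemma \ref{lem:codim} in the last case. So $R$ is smooth along them, and therefore normal. It is compatible by (Z4) and (F1).

Some power of our ample bundle has a $\bB^-$-semi-invariant section on $Z$ that is not identically zero on $\bG O$ \cite[Theorem 1.1]{Kn}. Its divisor has compatible support. It does not contain $S$, because $\bB^-O$ is dense in $\bG O$. By Lemma \ref{lem:surj}, $k[Z]\to k[S]$ is surjective. The same lemma, with the divisor of $s$, shows that $k[S]\to k[R]$ is surjective. Hence $\Spec k[R]=\pi(R)$. This set is connected, since each of its components contains $0$. So $R$ is connected, and being normal it is irreducible. This proves (1).

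As $R^\circ$ is affine, $\partial R$ has pure codimension one. Now (2) follows from (1) and the list of triples above.

For (3), we show that $\Omega_R$ exists and is regular on $R^\circ$. For $R=Z$ this is (Z4). Every other Richardson variety is reached from $Z$ by repeatedly passing from some $R$ to a component $F$ of $\partial R$. Along $F^\circ$, both $R$ and $F$ are smooth, and $F$ is the only component of $\partial R$. So $\Omega_F=\Res_F\Omega_R$ is regular on $F^\circ$, and it gives the splitting of $F$ by (F3). The last claim follows from (F4).
\end{proof}

We now descend to $M$. Call a $\bB$-orbit $O\subset Z$ \emph{tight} if $\dim\pi(O)=\dim O$, and call $R$ tight if its orbit $O$ is. Every $\bB$-orbit of $M$ is the image of a tight orbit. Indeed, the connected stabilizer in $\bB$ of a point $m\in M$ has a fixed point in the projective fiber $\pi^{-1}(m)$.

\begin{lemma}\label{lem:tight}
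If $R$ is tight, some $h\in k[R]$ has zero set exactly $\partial R$. The map $\pi$ identifies $R^\circ$ with the open subset $\{h\ne0\}$ of the normal variety $\pi(R)$.
\end{lemma}

\begin{proof}
By the Lie--Kolchin theorem, some $\bB$-semi-invariant function $h_+$ on $\pi(S)$ has zero set $\pi(S)\setminus\pi(O)$. The other orbits in $S$ have smaller dimension than $\pi(O)$, so the zero set of $h_+$ on $S$ is $S\setminus O$.

The function $s'/s$ is a unit on $R^\circ$, with positive order along the components of type (b). The function $h_+$ has order zero along those, and positive order along the components of types (a) and (c). So $h=h_+^Ns'/s$ has the required zero set for large $N$. Finally, $R^\circ$ is affine with coordinate ring $k[R][1/h]$, and $\pi(R)=\Spec k[R]$.
\end{proof}

\begin{proposition}\label{prop:strata}
Let $\cS(M)$ be the set of compatible subvarieties of $M$.
\begin{enumerate}
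\item $\cS(M)$ is the set of images of the Richardson varieties of $Z$. Each of its elements is the image of a tight one.
\item $\cS(M)$ is a split stratification with least element $\{0\}$. The $\bB$-orbit closures of $M$ form a split stratification contained in it.
\end{enumerate}
\end{proposition}

\begin{proof}
The images are compatible by (F2). Conversely, the sets $\pi(R^\circ)$ with $R$ tight cover $M$. So a compatible subvariety $Y$ has its generic point in one of them. By Lemma \ref{lem:tight} and Proposition \ref{prop:rich}(3), $Y=\pi(R)$. This proves (1), and shows that $\cS(M)$ is finite and consists of normal varieties.

Every $\bB$-orbit closure of $M$, including $\{0\}$, is the image of a $\bB$-orbit closure of $Z$, so it lies in $\cS(M)$. Condition (S1) follows from (F1). If $Y=\pi(R)$ with $R$ tight, then $\partial Y=\pi(\partial R)$ is the zero set of $h$, which gives (S2). For the family of $\bB$-orbit closures, (S1) is clear, and (S2) holds with $h_+$ in place of $h$.
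\end{proof}

\section{Units separate facets}\label{sec:units}

In this section we prove that $\cS(M)$ is separating. We first study the two kinds of orbit divisors of $S=\overline O$. Both lemmas apply equally to $\bB^-$-orbits.

\begin{lemma}\label{lem:colors}
Consider the pairs $(\cL,\sigma)$, where $\cL$ is a line bundle on $\bG O$ and $\sigma$ is a nowhere vanishing section of $\cL$ over $O$. The orders of $\sigma$ along two distinct orbit divisors that meet $\bG O$ are non-proportional functions of $(\cL,\sigma)$.
\end{lemma}

\begin{proof}
The statement does not depend on the choice of Borel subgroup of $\bG$. After twisting the second factor by a Chevalley involution, we may write $\bG O=\bG\times_{P\times P}(L/C)$ with $P\supset B$. Here $(g,g')\in L\times L$ acts by $l\mapsto gl\,{}^t\!g'$. Let $W_J$ be the Weyl group of $L$, let $u_0$ be its longest element, and let $W^J$ be the set of minimal representatives of $W/W_J$.

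The subset $K=(B\cap L)u_0/C$ of $L/C$ is closed and $\bB$-stable. For $w\in W$ and $w'\in W^J$, put
\[
N=\bigl(\overline{BwB}\times\overline{Bw'B}\bigr)\times_{\bB}K .
\]
This is a bundle with fiber $K$ over a product $X_w\times X_{w'}$ of Schubert varieties, and its natural map to $\bG O$ is proper. By the Bruhat decompositions of $G/P$ and $L$, the part of $N$ over the open cell maps isomorphically onto a $\bB$-orbit, and every orbit arises in this way. Choose $w,w'$ so that this orbit is $O$. Then each orbit divisor meeting $\bG O$ is the birational image of the part of $N$ over a Schubert divisor $X_{wr_\beta}\times X_{w'}$ or $X_w\times X_{w'r_\gamma}$, where $\beta,\gamma$ are positive roots. Since $w'\in W^J$, the root $\gamma$ is not a root of $L$.

A character $(\lambda,\lambda')$ of $\bT$ defines a line bundle on $X_w\times X_{w'}$, with a rational section that trivializes it over the open cell. By Chevalley's formula, the orders of this section along the divisors above are $\langle\lambda,\beta^\vee\rangle$ and $\langle\lambda',\gamma^\vee\rangle$.

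On $N$, this line bundle is a pullback from $\bG O$ in two cases. The first is when $\lambda$ and $\lambda'$ are characters of $P$. The second is when $(\lambda,\lambda')=(\mu,u_0\mu)$ with $\mu$ in the root lattice of $L$. In that case the bundle is trivial, because $bu_0\mapsto\mu(b)$ is a nowhere vanishing $\bB$-semi-invariant function on $K$.

Let $\Lambda$ be the lattice generated by these pairs. Each of its two projections has finite index in the character lattice of $T$. So the forms attached to the roots $\beta$ are nonzero and pairwise non-proportional on $\Lambda$, and the same holds for the roots $\gamma$. Finally, if $\lambda'$ is ample on $G/P$, then $(0,\lambda')\in\Lambda$ is killed by every $\beta^\vee$ and by no $\gamma^\vee$.
\end{proof}

By (Z2), every character of the torus $\bT x\cong\bT/\bT_x$ extends to a unit on $O$. So the order of vanishing along an orbit divisor $S_1$ defines a cocharacter $\nu(S_1)$ of $\bT x$.

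\begin{lemma}\label{lem:boundary}
If $S_1$ does not meet $\bG O$, then $\nu(S_1)\neq0$. Among such orbit divisors, $S_1$ is determined by the ray through $\nu(S_1)$.
\end{lemma}

\begin{proof}
Let $O_1$ be the open orbit of $S_1$, and take $x_1\in O_1$ as in (Z2). By Lemma \ref{lem:codim}, $\dim\bT_{x_1}=\dim\bT_x+1$, and $\bT_{x_1}$ acts nontrivially on the normal line to $O_1$ in $S$. Let $A$ be the identity component of the kernel of this action.

The fixed locus $S^A$ is smooth at $x_1$ and transversal to $O_1$, so it meets $O$. From $O\cong\bU_x\times\bT x$ we get $A\subset\bT_x$, and then $A=\bT_x$ by dimension. No root is trivial on $\bT_x$, so $O^A=\bT x$. Therefore, near $x_1$, the locus $S^A$ is the toric variety $\overline{\bT x}$, and it meets $O_1$ transversally in a boundary divisor.

The cocharacter of this toric divisor is $\nu=\nu(S_1)$. Hence $\nu\ne0$, and $\lim_{t\to0}\nu(t)x$ lies in $O_1$. This limit depends only on the ray through $\nu$.
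\end{proof}

\begin{proposition}\label{prop:sep}
The split stratification $\cS(M)$ is separating.
\end{proposition}

\begin{proof}
Write a stratum as $Y=\pi(R)$ with $R$ tight. Since $R\to Y$ is proper and birational and $Y$ is normal, each facet of $Y$ defines the same valuation as a component of $\partial R$. A unit on $R^\circ$ has its divisor in $\Div(Y)$. So it suffices to show that distinct components $F,F'$ of $\partial R$ give non-proportional forms on the units of $R^\circ$. Both forms are positive on $h$, so a factor of proportionality would be positive.

By transversality, a unit on $O$ has the same order along a component of type (a) or (c) as along the corresponding $S_1$. Its order along a component of type (b) is zero. The symmetric statements hold for $O'$. We now go through the cases.

If $F$ has type (a) and $F'$ has type (b), then $h_+$ vanishes along $F$ and not along $F'$.

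If $F$ has type (c) and $F'$ has type (a), Lemma \ref{lem:boundary} gives a unit on $O'$ with nonzero order along $F$. Its order along $F'$ is zero. Types (c) and (b) are handled symmetrically.

If both have type (c) and the forms are proportional, then by Lemma \ref{lem:boundary} they have the same $S_1$ and the same $S_1'$. So $F=F'$.

If both have type (a), take $(\cL,\sigma)$ as in Lemma \ref{lem:colors}. The orbit $O'$ is the product of an affine space and a torus, so $\cL$ has a nowhere vanishing section $\sigma'$ over $O'$. The unit $\sigma/\sigma'$ on $R^\circ$ has the same orders along $F$ and $F'$ as $\sigma$, and Lemma \ref{lem:colors} applies. The case of two components of type (b) is symmetric.
\end{proof}

\section{$\Q(M)$ is thin}\label{sec:thin}

We begin with a lemma that holds in any separating split stratification.

\begin{lemma}\label{lem:sign}
Let $F$ be a facet of a stratum $Y$, and let $E$ be a facet of $F$. Then $E$ lies in at most one other facet $F'$ of $Y$. If $D\in\Div(Y)$ and $D_F=0$, then $(D|_F)_E$ has the sign of $D_{F'}$ when $F'$ exists, and is zero otherwise.
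\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:farkas} at the generic point of $E$, to integral multiples of $D$ and $-D$. It shows that $(D|_F)_E\ge0$ if and only if $D$ has nonnegative coefficients on all facets through $E$, and likewise with the inequalities reversed. This gives the second claim once the first is known.

Suppose that three facets contain $E$. By (S3), some $D\in\Div(Y)$ has distinct ratios $D_F/(H_Y)_F$ on them. After subtracting a multiple of $H_Y$, its three coefficients are negative, zero and positive. Taking $F$ to be the facet with coefficient zero contradicts the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem1} in characteristic $p$]
We show first that $\cS(M)$ is thin. Let $E\subset F\subset Y$ be strata of consecutive dimensions. By Lemma \ref{lem:sign}, it suffices to find a second facet of $Y$ through $E$.

By Proposition \ref{prop:rich}(3) and Lemma \ref{lem:tight}, the splitting of $Y$ is $\Omega_Y^{1-p}$ for a rational top form $\Omega_Y$. By (F3), its divisor is $-\partial Y$. If $F$ is the only facet through $E$, then $\Omega_Y$ is a section of $\omega_Y(F)$ at the generic point of $E$. The local ring of $Y$ there is normal of dimension two, hence Cohen--Macaulay. So we have the residue sequence
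\[
0\to\omega_Y\to\omega_Y(F)\to\omega_F\to0 ,
\]
and $\Res_F\Omega_Y$ is regular along $E$. But $E$ is a compatible divisor of $F$, so this contradicts (F3).

It remains to see that $\Q(M)=\cS(M)$. The divisors that generate $\Q(M)$ are compatible, so $\Q(M)\subset\cS(M)$ by (F1). Conversely, the facets of $M$ are images of components of $\partial Z$, so they are among those divisors. By thinness, a stratum of codimension at least two is a component of the intersection of two larger strata. Induction on codimension completes the proof.
\end{proof}

\section{$\Q(M)$ is shellable}\label{sec:shell}

\begin{proof}[Proof of Theorem \ref{Theorem3}]
Let $\cT\subset\cS$ be a split stratification. It is graded by dimension, so the claim about intervals of length two follows from Lemma \ref{lem:sign}. Below, ``facet'', $\Div(Y)$ and $H_Y$ refer to $\cS$. For $Y\in\cT$, let $H'_Y\in\Div(Y)$ be the divisor given by (S2) for $\cT$. Its components are the facets of $Y$ that belong to $\cT$.

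We prove the following statement by induction on $\dim Y$.

\smallskip
\emph{Let $Y\in\cT$ be non-minimal, and let $D\in\Div(Y)$ be nonnegative on the facets outside $\cT$. Then the interval of $\cT$ below $Y$ has a recursive coatom ordering that begins with the facets on which $D$ is negative.}
\smallskip

Taking $Y=X$ and $D=0$ then gives the theorem. There is nothing to prove if the interval has length one.

Add a small positive multiple of $H_Y$ to $D$, and then a much smaller generic element of $\Div(Y)$. This keeps the negative coefficients negative and makes all the others positive. By (S3), it also makes the ratios
\[
\tau_F=D_F/(H'_Y)_F\qquad(F\in\cT\text{ a facet of }Y)
\]
distinct. List these facets as $F_1,\dots,F_m$ in increasing order of $\tau_F$. The facets on which $D$ is negative come first. We check the two conditions of Definition \ref{def:rco}.

Fix $j$, and put $D_j=D-\tau_{F_j}H'_Y$. This divisor is negative on $F_1,\dots,F_{j-1}$, zero on $F_j$, and positive on every other facet of $Y$. By Lemma \ref{lem:sign}, $D_j|_{F_j}$ is negative on a facet $E$ of $F_j$ exactly when $E\subset F_i$ for some $i<j$. Such an $E$ is a component of $F_i\cap F_j$, so it belongs to $\cT$. The induction hypothesis, applied to $F_j$ and $D_j|_{F_j}$, now gives condition (1).

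For condition (2), let $y\in\cT$ be contained in $F_i\cap F_j$ with $i<j$. Then $D_j$ is not effective near the generic point of $y$. By Lemma \ref{lem:farkas}, neither is $D_j|_{F_j}$. So $y$ lies in a facet $E$ of $F_j$ on which $D_j|_{F_j}$ is negative. As we have just seen, $E\in\cT$ and $E\subset F_{i'}$ for some $i'<j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Theorem1} and \ref{Theorem2}]
In characteristic $p$ we have proved Theorem \ref{Theorem1} and the equality $\Q(M)=\cS(M)$. Theorem \ref{Theorem2} then follows from Theorem \ref{Theorem3} and Propositions \ref{prop:strata} and \ref{prop:sep}.

In characteristic zero, spread out $G$, $M$, $\pi:Z\to M$ and the finitely many Borel orbits over a finitely generated ring. After inverting one element of that ring, the geometric fibers at closed points are data of the same kind in positive characteristic. We may also assume that reduction preserves the irreducibility and dimensions of the varieties $\pi(R)$, their inclusions, and the components of their intersections. So in characteristic zero, too, the varieties $\pi(R)$ make up $\Q(M)$. Both posets in Theorem \ref{Theorem2} are therefore isomorphic to their reductions.
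\end{proof}

Proposition \ref{prop:cw} now gives the following.

\begin{corollary}
If $\dim M\geq1$, then $\Q(M)$ is the face poset of a regular CW complex homeomorphic to a ball of dimension $\dim M-1$. In particular, $\Q(M)$ is Eulerian.
\end{corollary}

\begin{corollary}
Every nonempty open interval of the Renner monoid of $M$ is a sphere or a ball. The M\"obius function satisfies $\mu(x,y)=(-1)^{\ell(y)-\ell(x)}$ if $[x,y]$ is thin, and $\mu(x,y)=0$ otherwise.
\end{corollary}

One cannot drop (S3) from Theorem \ref{Theorem3}, even for thin posets.

\begin{example}
Let $p$ be odd, and let $A$ be the affine toric variety of the cone over the cube $[-1,1]^3$. Let $X$ be the quotient of $A$ by the antipodal involution. The standard toric splitting descends to $X$. No proper face of the cube meets its antipode, so the proper orbit closures of $A$ map isomorphically to their images. Together with $X$, these images form a split stratification; the monomial at the center of the cube gives (S2) for $X$. This poset is thin. Its proper part is the face poset of a regular CW decomposition of $\mathbb{RP}^2$, so it is not shellable.
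\end{example}

We close with the topological statement that our results suggest. For $M$ split over $\mathbb R$, let $M_{\ge0}$ be the closure in $M(\mathbb R)$ of Lusztig's monoid $G_{\ge0}$. Let $M_{\geq 0}^{1}$ be the quotient of $M_{\ge0}\setminus\{0\}$ by the positive part of a central one-parameter subgroup with limit $0$.

\begin{conjecture}\label{conj}
The strata of $M$ cut $M_{\ge0}^1$ into the cells of a regular CW complex with face poset $\Q(M)$.
\end{conjecture}

\appendix
\section{$\Q^J$ as an interval of $\Q(M)$}

Let $k=\mathbb C$, and let $\sigma$ be a pointed rational polyhedral cone of dominant weights of a reductive group $G$. For a face $\tau$ of $\sigma$, let $W_{J(\tau)}$ be its pointwise stabilizer in $W$.

Define $\Q(\sigma)$ to be the set of pairs $(\tau,Y)$, where $\tau$ is a face of $\sigma$ and $Y$ is a projected Richardson variety in $G/P_{J(\tau)}$. Put $(\tau,Y)\le(\tau',Y')$ if $\tau\subset\tau'$ and $Y$ is contained in the projection of $Y'$ to $G/P_{J(\tau)}$. The face $\tau=0$ contributes a single element, which is $\hat0$.

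If $\sigma$ is a ray, then $\Q(\sigma)=\Q^{J(\sigma)}$. If $G$ is a torus, then $\Q(\sigma)$ is the face lattice of $\sigma$. If $G$ is semisimple and $\sigma$ is the dominant chamber, then $\Q(\sigma)$ consists of the cells of all the totally nonnegative flag varieties of $G$.

\begin{proposition}
$\Q(\sigma)$ is a lower interval of $\Q(M)$ for some $M$. Hence it is thin and dual CL-shellable.
\end{proposition}

\begin{proof}
Normal monoids with zero and with a given unit group correspond to the $W$-stable pointed rational cones of full dimension in its weight space. The orbits of the monoid correspond to the $W$-orbits of faces of the cone \cite{Re}. In the weight space of $G\times T$, consider the cone
\[
\{(\mu,\lambda):\lambda\in\sigma,\ \mu\in\operatorname{conv}(W\lambda)\}.
\]
Let $M$ be the corresponding monoid, for the quotient of $G\times T$ whose weights this cone spans. The diagonal $\{(\lambda,\lambda):\lambda\in\sigma\}$ is a face, which we identify with $\sigma$.

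A face $\tau$ of $\sigma$ consists of dominant weights, so its setwise stabilizer in $W$ fixes it pointwise. The orbit $M_\tau$ is therefore a torus bundle over $G/P_{J(\tau)}\times G/P^-_{J(\tau)}$.

Take a $\bG$-orbit of $Z$ that is closed in $\pi^{-1}(M_\tau)$. In the notation of (Z1), the characters trivial on $C$ span the same space as $\tau$. A root of $L$ would lie in this span, and its reflection would preserve $\tau$ without fixing it pointwise. So $L$ is a torus, and our orbit is a torus bundle over $G/B\times G/B^-$. Its Richardson varieties are the closures of the preimages of products of open Richardson varieties.

This orbit is projective over $M_\tau$, so it contains a tight lift of every $\bB$-orbit in $M_\tau$. By the proof of Proposition \ref{prop:strata} and reduction modulo $p$, the strata with generic point in $M_\tau$ are the closures of the preimages of products of projected Richardson varieties.

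Finally, $\overline{M_\sigma}$ is the image, under a proper map, of the bundle over $G/B\times G/B^-$ whose fiber is the affine toric variety of $\sigma$. So the closure of the stratum over $Y_1\times Y_2$ in $M_{\tau'}$ meets $M_\tau$, for $\tau\subset\tau'$, in the preimage of the projection of $Y_1\times Y_2$. Now take the stratum of $M_\sigma$ over $G/P_{J(\sigma)}\times\{z\}$, where $z$ is a $T$-fixed point. The interval below it is $\Q(\sigma)$.
\end{proof}

\end{document}
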